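\documentclass[aps,prl,preprint]{revtex4}

\begin{document}

\title{On the threshold for Cowling's theorem in Chern-Simons magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Cowling's theorem survives the coupling of a resistive plasma to a pseudo-scalar field $\theta$, keeping the whole Chern-Simons (CS) current. Let $\Theta$ be the size of $\theta$, $U$ the speed of the flow and $R$ its magnetic Reynolds number. For arbitrary time-dependent axisymmetric $\theta$ and incompressible flows, we prove a criterion under which every axisymmetric magnetic field decays exponentially. For a static $\theta$ it requires $\Theta(U/c)R$ to be smaller than a constant, or than a constant over $\log R$ if the plasma contains part of the axis. Conversely, for every static axisymmetric $\theta$ that varies along the direction of the axis, we construct smooth steady flows that sustain or amplify an axisymmetric field when $R$ is large and $\Theta(U/c)R$ is of order one. Cowling's theorem therefore fails for an arbitrarily weak CS coupling. Its threshold is fixed up to a constant in a torus and up to a logarithm in a sphere.
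\end{abstract}

\maketitle

\section{I. Introduction}

Cowling's theorem says that fluid motions cannot maintain an axisymmetric magnetic field against Ohmic losses [1]. Braginsky (1965) proved the decay of such fields in incompressible flows by energy estimates [2], and the result now covers compressible flows and variable conductivity [3,4]. It depends on the form of the constitutive laws. Plunian and Alboussi\`ere (2020), for instance, found an axisymmetric dynamo with anisotropic conductivity [5].

A pseudo-scalar field $\theta$ with a Chern-Simons (CS), or axion, coupling adds the current $c^{-1}\partial_t\theta\,\vec B+\nabla\theta\times\vec E$ to Amp\`ere's law [6,7]. The first term is a well-known $\alpha$-effect [8]. Das Gupta (2009) (DG09) asked what this current does to Cowling's theorem [9]. After discarding $\nabla\theta\times\vec E$ for a neutral plasma, DG09 found a source of toroidal field proportional to $\partial_t\theta$, and expected it to be too small to change the theorem's conclusion.

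The gradient term has received attention since then. It can produce seed fields [10], and it is included in the formulation of Hwang and Noh (2022) [11]. Dvornikov and collaborators have studied instabilities driven by time-dependent inhomogeneous axions, using approximate induction equations [12]. Anzuini et al.\ (2022) simulated field growth in neutron star crusts, starting from a duality-symmetric variant of the field equations [13]. To our knowledge, neither a Cowling theorem nor a proven axisymmetric dynamo with static $\theta$ is available for a flowing plasma with the full CS current.

In this paper we prove both, and show that their thresholds match. Section II gives the exact axisymmetric equations. Section III proves the decay theorem, in which $\partial_t\theta$ enters only after multiplication by the amplitude of $\theta$. Section IV constructs a dynamo with $\partial_t\theta=0$, a case in which the correction retained in DG09 vanishes identically.

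\section{II. Axisymmetric Chern-Simons magnetohydrodynamics}

We start from Faraday's law and eq.(6) of DG09, and make no further approximation:
$$\nabla\times\vec B={4\pi\sigma\over c}\Big(\vec E+{\vec u\over c}\times\vec B\Big)+{1\over c}\,\partial_t\theta\,\vec B+\nabla\theta\times\vec E,\qquad \partial_t\vec B=-c\,\nabla\times\vec E,\qquad\nabla\cdot\vec B=0.\eqno(1)$$
Here $\theta$ is dimensionless and equals $-16\pi c\,g$ in the notation of DG09. The conductivity $\sigma$ is constant, and $\eta=c^2/4\pi\sigma$.

The plasma fills a smooth, bounded, connected body of revolution $V$ with connected exterior, lying in a ball of radius $L$ about the origin. The fields $\theta$ and $\vec u$ are smooth and axisymmetric in $\overline V$, and $\vec u$ is divergence-free and tangent to $\partial V$. We measure length, time and velocity in units of $L$, $L^2/\eta$ and $\eta/L$, and $E/B$ in units of $\eta/cL$. Then
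$$\nabla\times\vec B=\vec E+\vec u\times\vec B+\beta_t\vec B+\nabla\beta\times\vec E,\qquad\partial_t\vec B=-\nabla\times\vec E,\qquad\beta\equiv{\eta\over cL}\,\theta,\eqno(2)$$
where a subscript $t$ denotes a time derivative.

In cylindrical coordinates $(s,\phi,z)$ we write
$$\vec B=\vec B_p+I\nabla\phi,\qquad\vec B_p=\nabla\Psi\times\nabla\phi,\qquad\vec u=\vec u_p+s\Omega\,\hat e_\phi,$$
and put $\Gamma=I/s^2$, $D_t=\partial_t+\vec u\cdot\nabla$ and $\Delta_*=s^2\nabla\cdot s^{-2}\nabla$. Faraday's law gives $sE_\phi=-\Psi_t$ and $\Gamma_t+\nabla\cdot(\vec E\times\nabla\phi)=0$. The cross product of the first of eqs.(2) with $\nabla\phi$ gives
$$\vec E\times\nabla\phi=\Gamma\vec u_p+s^{-2}\vec G,\qquad\vec G\equiv-s^2\Omega\vec B_p-\nabla I+\beta_t\nabla\Psi-\Psi_t\nabla\beta.\eqno(3)$$
Taking also its scalar product with $s^2\nabla\phi$, we obtain the closed system
$$D_t\Psi-\Delta_*\Psi=I\,D_t\beta+\vec G\cdot\nabla\beta,\eqno(4)$$
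$$D_t\Gamma+\nabla\cdot(s^{-2}\vec G)=0.\eqno(5)$$

The source $I\,D_t\beta$ is almost a total derivative. By eq.(5), $D_tI=2Iu_s/s-s^2\nabla\cdot(s^{-2}\vec G)$. Hence the shifted flux $\chi\equiv\Psi-\beta I$ satisfies
$$D_t\chi-\Delta_*\Psi=s^2\nabla\cdot(\beta s^{-2}\vec G)-2\beta\,{u_s\over s}\,I.\eqno(6)$$
The last term is the $\alpha$-effect that remains. It involves $\beta$ itself and the motion towards or away from the axis, and it sets the threshold found below.

We allow either of two boundary conditions.

(A) A perfectly conducting wall with a thin insulating lining. Then $\Psi=I=0$ on $\partial V$, and $\beta$ is unrestricted.

(B) A vacuum exterior in which the pseudo-scalar is constant, so that we may take $\beta=0$ on and outside $\partial V$. Then $I=0$ on $\partial V$, and $\Psi$ and its normal derivative match a decaying exterior solution of $\Delta_*\Psi=0$.

Let $H$ be the space of axisymmetric functions $w$ that vanish on the axis, have $\int_{{\bf R}^3}s^{-2}|\nabla w|^2<\infty$, and outside $V$ are zero in case (A) or decaying solutions of $\Delta_*w=0$ in case (B). Let $H_0\subset H$ consist of those vanishing outside $V$. By a solution we mean a pair $(\Psi,I)$, continuously differentiable in time with values in $H\times H_0$, that satisfies eq.(4) weakly against $w/s^2$ for $w\in H$, and eq.(5) weakly against $w\in H_0$. This includes all smooth fields of finite energy ${\cal E}=\int_{{\bf R}^3}|\vec B|^2$. Unmarked integrals are volume integrals over $V$, and $\|\cdot\|$ is the norm of $L^2(V)$.

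\section{III. Cowling's theorem with the Chern-Simons current}

Suppose that, throughout $V$ and for all $t\geq0$,
$$|\beta|+|\nabla\beta|\leq\epsilon,\qquad|\beta_t|\leq M,\qquad|\vec u_p|+|u_s|/s\leq P,\qquad|\Omega|+|\nabla\Omega|\leq Q,\eqno(7)$$
where $\epsilon>0$ and $P,Q\geq1$. Thus $P$ and $Q$ are the magnetic Reynolds numbers of the circulation and the rotation. In physical units $M$ bounds $L|\partial_t\theta|/c$, and $\epsilon=\Theta\eta/cL$, where $\Theta$ bounds $|\theta|+L|\nabla\theta|$. Define
$$\begin{array}{lll}\ell=1,&K=Q+M+\epsilon P,&\mbox{if $\overline V$ misses the axis},\\ \ell=\log(2+P),\quad&K=\ell Q+\ell^2P\,(M+\epsilon P),\quad&\mbox{otherwise}.\end{array}\eqno(8)$$

{\bf Theorem 1.} {\it There are positive constants $\delta_0$, $c_1$, $C_1$, depending only on $V$, such that if $\epsilon\ell K\leq\delta_0$, every solution satisfies
$${\cal E}(t)\leq\Lambda\,{\cal E}(0)\exp[(C_1\epsilon PK-c_1)t],\eqno(9)$$
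where $\Lambda$ depends only on $V,\epsilon,M,P,Q$. In particular, there is $c_*(V)>0$ such that all axisymmetric fields decay exponentially when $\epsilon PK\leq c_*$.}

The last assertion follows from the first because $\ell\leq2P$. For $\beta=0$, the classical argument estimates $\int\Psi^2$ and $\int\Gamma^2$ [2]. We replace $\Psi$ by $\chi$, modify the weights in a thin tube around the axis, and add a third estimate to control the term $\Psi_t$ in $\vec G$. In this section $C$ denotes constants depending only on $V$.

{\it Weighted norms.} For $0<\rho<1$ put $r^2=s^2+\rho^2$ and $W=r^2/s^2$, and define
$$\|w\|_0^2=\int W|w|^2,\qquad\|w\|_1^2=\int_{{\bf R}^3}W|\nabla w|^2.$$
The weak form of $-\int Ww\,\Delta_*\Psi$ is
$$a(\Psi,w)=\int_{{\bf R}^3}s^{-2}\nabla\Psi\cdot\nabla(r^2w)=\int_{{\bf R}^3}\Big(W\nabla\Psi\cdot\nabla w+{2\over s}\,w\,\partial_s\Psi\Big),\qquad a(w,w)=\|w\|_1^2.\eqno(10)$$
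The last identity holds because $\int_0^\infty\partial_s(w^2)\,ds=0$. In case (B), $w=O(s^2/|\vec x|^3)$ at infinity, so the integrals converge and there is no surface term.

For $w\in H$ we have
$$\|w\|_0\leq C\|w\|_1,\qquad\|w/s\|\leq C\log(2/\rho)\,\|w\|_1.\eqno(11)$$
The first bound follows from Sobolev's inequality and Hardy's inequality $\int_0^\infty w^2s^{-3}ds\leq\int_0^\infty(\partial_sw)^2s^{-1}ds$. For the second, Hardy's inequality handles the region $s<\rho$, where $s^{-2}\leq\rho^2s^{-4}$. For $\rho<s<1<s'<2$, the Cauchy-Schwarz inequality gives
$$w(s,z)^2\leq2w(s',z)^2+2\log(2/\rho)\int_0^\infty(\partial_sw)^2\,s\,ds.$$
We average over $s'$, integrate against $ds\,dz/s$ over $\rho<s<1$, $|z|<1$, and use Sobolev's inequality again. This proves eq.(11). If $\overline V$ misses the axis, the logarithm can of course be omitted.

Now take $\rho=\kappa/(\ell\sqrt P)$ with $0<\kappa<1$. In both geometries $\|w/s\|\leq C\ell\log(2/\kappa)\|w\|_1$. Incompressibility then gives
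$$\Big|\int Ww\,\vec u\cdot\nabla w\Big|=\rho^2\Big|\int{u_s\over s^3}\,w^2\Big|\leq C\kappa^2\log^2(2/\kappa)\,\|w\|_1^2\leq{1\over4}\|w\|_1^2,\eqno(12)$$
once $\kappa=\kappa(V)$ is fixed small enough. From here on $\|w/s\|\leq C\ell\|w\|_1$.

Let $b=\sup_V r^{-1}\geq1/\sqrt2$. Then
$$s^{-2}\leq b^2W\ \mbox{ in }V,\qquad\ell Q+b^2(M+\epsilon P)\leq CK,\qquad{\cal E}_p\equiv\int_{{\bf R}^3}|\vec B_p|^2\leq Cb^2\|\Psi\|_1^2.\eqno(13)$$
The last bound is immediate if $V$ meets the axis, since then $b=1/\rho$, and it is immediate in case (A). In the remaining case it holds because the vacuum field has the least energy among all extensions of $\Psi|_V$.

{\it Three energy estimates.} Write $I=r^2f$, so that $\Gamma=Wf$, and set
$$X=K\|\chi\|_1,\qquad Y=\|f\|_1,\qquad Z=\epsilon b\,\|\Psi_t/s\|,\qquad\delta=\epsilon\ell K\leq1.$$
By eq.(11), $\|I\|_1\leq CY$ and $\|\beta I\|_1\leq C\epsilon Y$. Since $s|\vec B_p|=|\nabla\Psi|$ and $Q+M\leq K$, it follows that
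$$K\|\Psi\|_1\leq X+C\delta Y,\qquad\|\vec G\|_0\leq C(X+Y+Z).\eqno(14)$$

First multiply eq.(6) by $W\chi$ and integrate. There is no boundary term from $\vec G$, because $\beta\chi=0$ on $\partial V$. We have $a(\Psi,\chi)=\|\chi\|_1^2+a(\beta I,\chi)$, and
$$|a(\beta I,\chi)|\leq C\epsilon\ell\,Y\|\chi\|_1,\qquad\Big|\int\beta s^{-2}\vec G\cdot\nabla(r^2\chi)\Big|\leq C\epsilon\ell\,\|\vec G\|_0\|\chi\|_1.$$
The last term of eq.(6) contributes at most $C\epsilon P\|\chi\|_0\|f\|_0$. Using eq.(12) and multiplying by $K^2$,
$${K^2\over2}{d\over dt}\|\chi\|_0^2+{3\over4}X^2\leq C\delta X(X+Y+Z)+C\epsilon PK^2\|\chi\|_0\|f\|_0.\eqno(15a)$$

Next multiply eq.(5) by $f$. This gives
$${1\over2}{d\over dt}\|f\|_0^2+Y^2=\int Wf\,\vec u\cdot\nabla f+\int f\,\vec B_p\cdot\nabla\Omega+\int s^{-2}(\beta_t\nabla\Psi-\Psi_t\nabla\beta)\cdot\nabla f.$$
The second integral is at most $Q\|f/s\|\,\|\nabla\Psi\|\leq C\ell QY\|\Psi\|_1$. The third is at most $(Mb^2\|\Psi\|_1+Z)Y$. By eqs.(12)-(14),
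$${1\over2}{d\over dt}\|f\|_0^2+{3\over4}Y^2\leq CY(X+\delta Y+Z).\eqno(15b)$$

Finally multiply eq.(4) by $\epsilon^2b^2\Psi_t/s^2$. We obtain
$${\epsilon^2b^2\over2}{d{\cal E}_p\over dt}+Z^2\leq CZ\,\epsilon b^2\Big[P\|\Psi\|_1+(M+\epsilon P)Y+\epsilon\|\vec G\|_0\Big]\leq CZ(X+\delta Y+\delta Z),\eqno(15c)$$
where we used eqs.(13), (14) and $\epsilon^2b^2\leq C\epsilon K\leq C\delta$.

{\it A Lyapunov function.} For small $\delta$, Young's inequality turns eqs.(15a)-(15c) into
$$K^2{d\over dt}\|\chi\|_0^2+X^2\leq C_2\delta^2(Y^2+Z^2)+C_2\epsilon PK^2\|\chi\|_0\|f\|_0,$$
$${d\over dt}\|f\|_0^2+Y^2\leq C_2(X^2+Z^2),\qquad\epsilon^2b^2{d{\cal E}_p\over dt}+Z^2\leq C_2(X^2+\delta^2Y^2),$$
with one constant $C_2(V)$. Define
$${\cal L}=2(C_2+2C_2^2)K^2\|\chi\|_0^2+\|f\|_0^2+2C_2\epsilon^2b^2{\cal E}_p.$$
Adding the three inequalities with these weights, and taking $\delta_0$ small, we find
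$${d{\cal L}\over dt}+C_2X^2+{1\over2}Y^2\leq C\epsilon PK\,{\cal L}.\eqno(16)$$
By eq.(13), $\epsilon^2b^2{\cal E}_p\leq C\epsilon^2b^4\|\Psi\|_1^2\leq CK^2\|\Psi\|_1^2$. Together with eqs.(11) and (14), this gives ${\cal L}\leq C(X^2+Y^2)$. Hence $d{\cal L}/dt\leq(C_1\epsilon PK-c_1){\cal L}$. For fixed parameters, ${\cal L}$ is bounded above and below by multiples of ${\cal E}={\cal E}_p+\int r^2Wf^2$. This proves Theorem 1.

\section{IV. Static pseudo-scalar field and an axisymmetric dynamo}

Let $\beta_0(s,z)$ be any smooth static profile allowed by the boundary condition, with $|\beta_0|+|\nabla\beta_0|\leq1$ and $\partial_z\beta_0\not\equiv0$. In case (B) the last condition holds for every non-zero profile. We take
$$\beta=\epsilon\beta_0,\qquad\vec u=P\vec v+Qs\,\omega\,\hat e_\phi,\qquad N\equiv\epsilon PQ.\eqno(17)$$

{\bf Theorem 2.} {\it There are a meridional divergence-free flow $\vec v$ and a function $\omega$, both smooth, steady, axisymmetric and compactly supported in $V$, and a number $N_c>0$, with the following properties.

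(a) For each $N>N_c$ there are $P_0$ and $\lambda_0>0$ such that, for all $P\geq P_0$ and $Q\geq1$, eqs.(4), (5) have a non-zero solution proportional to $e^{\lambda t}$ with ${\rm Re}\,\lambda\geq\lambda_0/2$.

(b) For each sufficiently large $P$ there is a number $N_P$, with $N_P\to N_c$ as $P\to\infty$, such that there is a non-zero steady solution whenever $N=N_P$.}

The flow consists of two vortex rings and a separate rotating region. The $\alpha$- and $\Omega$-effects thus act in different places, as in Parker's interface dynamo [14]. Rapid circulation makes $\Psi$ and $\Gamma$ constant along streamlines, which will reduce the problem to a $2\times2$ determinant. The limit of large drift is familiar from the work of Berestycki, Hamel and Nadirashvili (2005) [15]; we prove the version that we need.

{\it The rings.} In the meridional section of $V$, choose two disjoint closed discs away from the axis, on each of which $\partial_z\beta_0\neq0$. They sweep out solid rings $T_1,T_2$. Let $\xi_j$ be a smooth function supported in the $j$-th disc, radial about its centre and with non-zero radial derivative between the centre and the edge. Put
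$$\vec v=\nabla(\xi_1+\xi_2)\times\nabla\phi,\qquad\alpha=s^2\,\vec v\cdot\nabla\beta_0.$$
Integration by parts gives
$$\alpha_j\equiv\int_{T_j}\alpha=-2\int\xi_j\,\partial_z\beta_0\neq0.\eqno(18)$$
The function $\omega$ will be supported away from the rings and the axis. It will be chosen later, along with the sign of $\xi_2$. We write $S\Psi=(\nabla\Psi\times\nabla\phi)\cdot\nabla\omega$.

{\it The eigenvalue problem.} We need a weight independent of $P$. Take a smooth axisymmetric cut-off $0\leq\zeta\leq1$, equal to one near the rings and compactly supported in $V$ away from the axis. Set $\widetilde W=1+\rho^2(1-\zeta)/s^2$ and
$$a_\lambda(\Psi,w)=\lambda\int\widetilde W\Psi w+\int_{{\bf R}^3}s^{-2}\nabla\Psi\cdot\nabla(s^2\widetilde Ww).$$
The form $a_0$ differs from that of eq.(10) by $\rho^2\int s^{-2}\nabla\Psi\cdot\nabla(\zeta w)$, which is $O(\rho^2)\|\Psi\|_1\|w\|_1$. We now fix $\rho$, independently of $P$, so small that
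$${\rm Re}\,a_\lambda(w,\bar w)\geq{1\over2}\|w\|_1^2+{\rm Re}\,\lambda\,\|w\|^2\qquad({\rm Re}\,\lambda\geq0).\eqno(19)$$

Put $\Gamma=Q\widetilde Wf$, and test eq.(4) with $\widetilde Ww$, $w\in H$, and eq.(5) with $g\in H_0$. Since $\widetilde W=1$ on the rings, a mode $e^{\lambda t}$ is a solution precisely when
$$a_\lambda(\Psi,w)+P\int w\,\vec v\cdot\nabla\Psi=N\int\alpha fw+e_1,\eqno(20a)$$
$$a_\lambda(g,f)+P\int g\,\vec v\cdot\nabla f=\int g\,S\Psi+e_2,\eqno(20b)$$
for all $w$ and $g$, where
$$e_1=-\int\widetilde Ww\,\nabla\beta_0\cdot\Big[{N\over P}\Big(s^2\omega\vec B_p+\nabla(s^2\widetilde Wf)\Big)+\epsilon^2\lambda\Psi\nabla\beta_0\Big],\qquad e_2=-{\epsilon\lambda\over Q}\int s^{-2}\Psi\,\nabla\beta_0\cdot\nabla g.$$
We abbreviate this as ${\cal A}_P(\lambda)(\Psi,f)=({\cal C}+{\cal R})(\Psi,f)$, with operators from $H\times H_0$ to its dual and ${\cal R}$ representing $(e_1,e_2)$.

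The transport terms are antisymmetric. By eq.(19) and the Lax-Milgram lemma, ${\cal A}_P(\lambda)^{-1}$ is therefore bounded uniformly in $P$ and in ${\rm Re}\,\lambda\geq0$. The operator ${\cal C}(\Psi,f)=(N\alpha f,S\Psi)$ is bounded into $L^2\times L^2$, and so is compact by Rellich's theorem. For $Q\geq1$ we have $\epsilon\leq N/P$, so eq.(11) gives $\|{\cal R}\|=O(1/P)$, uniformly in $Q$ and in bounded $N$ and $\lambda$. At $\lambda=0$ the problem depends only on $N$ and $P$.

{\it Rapid circulation.} Let $H^v\subset H$ and $H_0^v\subset H_0$ be the closed subspaces on which $\vec v\cdot\nabla w=0$. Their elements are exactly those that are radial in each disc. Each has a constant boundary value $\tau_jw$ on $\partial T_j$. Let ${\cal A}_\infty(\lambda)^{-1}=(R_1,R_2)$ denote the solution operators defined by
$$R_1F\in H^v,\quad a_\lambda(R_1F,w)=\langle F,w\rangle\quad(w\in H^v);\qquad R_2F\in H_0^v,\quad a_\lambda(g,R_2F)=\langle F,g\rangle\quad(g\in H_0^v).$$

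We claim that ${\cal A}_P^{-1}\to{\cal A}_\infty^{-1}$ strongly. Let $\Psi_P$ solve eq.(20a) with a fixed right-hand side $\langle F,w\rangle$. The family $\Psi_P$ is bounded. Dividing the equation by $P$ shows that each weak limit lies in $H^v$. Testing with $w\in H^v$ removes the transport term, so the limit is $\Psi_\infty=R_1F$. Moreover,
$${\rm Re}\,a_\lambda(\Psi_P,\bar\Psi_P)={\rm Re}\,\langle F,\bar\Psi_P\rangle\longrightarrow{\rm Re}\,a_\lambda(\Psi_\infty,\bar\Psi_\infty),$$
and eq.(19) makes the convergence strong. The second component is treated in the same way.

Strong convergence becomes norm convergence after composition with the compact ${\cal C}$. The inverses are also Lipschitz in $\lambda$, uniformly in $P$. Therefore
$${\cal K}_P(\lambda)\equiv{\cal A}_P^{-1}({\cal C}+{\cal R})\longrightarrow{\cal K}_\infty(\lambda)\equiv{\cal A}_\infty^{-1}{\cal C}\eqno(21)$$
in operator norm, uniformly for $Q\geq1$, bounded $N$ and bounded $\lambda$ with ${\rm Re}\,\lambda\geq0$.

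{\it Reduction to a determinant.} The operator $1-{\cal K}_\infty(\lambda)$ is singular exactly when $1-Nk(\lambda)$ is, where $k=R_1\alpha R_2S$. Let $f=R_2S\Psi$. If $\tau_jf=0$, then $\bar f\,{\bf1}_{T_j}$ is an admissible test function. Since $S\Psi=0$ on $T_j$, eq.(19) forces $f=0$ there. Thus $\alpha f$ is determined by the two numbers $\tau_jf$, and $k(\lambda)$ has rank at most two. The function
$$d(\lambda)=\det\,(1-Nk(\lambda))$$
is continuous for ${\rm Re}\,\lambda\geq0$, analytic in the interior and real on the real axis. It tends to one as $\lambda\to+\infty$, because eq.(19) gives $\|R_1F\|_1\leq C\lambda^{-1/2}\|F\|$.

Now set $\lambda=0$. If $w\in H_0$ is supported in the rings and $g\in H$ is constant on each ring, then
$$a_0(w,g)=\sum_j\tau_jg\int_{T_j}{2\over s}\,\partial_sw=0.\eqno(22)$$
Test the equation for $f=R_2S\Psi$, with $\Psi$ real, against $w=(f-\tau_jf){\bf1}_{T_j}$. By eq.(22) this gives $a_0(w,w)=0$, so $f$ is constant on each ring.

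Define $p_j=R_1(\alpha{\bf1}_{T_j})$, and define $q_i\in H_0^v$ by $a_0(q_i,g)=\tau_ig$ for all $g\in H_0^v$. Then $\tau_if=a_0(q_i,f)=\int q_iS\Psi$, whence $k(0)\Psi=\sum_ip_i\int q_iS\Psi$. Consequently $d(0)=\det(1-Nm)$, where
$$m_{ij}=\int q_i\,Sp_j=2\pi\int\!\!\int\omega\,\{q_i,p_j\}\,ds\,dz,\qquad\{q,p\}\equiv\partial_sq\,\partial_zp-\partial_zq\,\partial_sp.\eqno(23)$$
The functions $p_j$ and $q_i$ do not depend on $\omega$.

{\it Choice of the rotation.} We show that one can arrange $\det m<0$. Outside the rings, $q_i$ solves $\Delta_*q_i=0$ in $V$. The function $p_j$ solves the same equation, in $V$ in case (A) and in all of space in case (B). These functions are therefore real analytic on connected regions of the half-plane $s>0$.

The functions $p_1,p_2,1$ are linearly independent on their region. Indeed, suppose that $p=\gamma_1p_1+\gamma_2p_2$ is constant there. The boundary condition makes the constant zero, so $p$ is supported in the rings. Take $g\in H_0^v$ equal to one on $T_j$ and to zero on the other ring. Then eq.(22) gives $0=a_0(p,g)=\gamma_j\alpha_j$, and eq.(18) gives $\gamma_j=0$. The same argument, with $\alpha_j$ replaced by one, applies to $q_1,q_2,1$.

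It follows that $\{p_1,p_2\}\not\equiv0$. Otherwise $p_2=\Phi(p_1)$ near a point where $\nabla p_1\neq0$, and
$$0=\Delta_*p_2=\Phi''(p_1)\,|\nabla p_1|^2.$$
Then $\Phi$ is affine, and analytic continuation contradicts the independence just proved. Likewise $\{q_1,q_2\}\not\equiv0$. By analyticity there is a point of $V$, off the axis and outside the rings, at which
$$\det\big(\{q_i,p_j\}\big)=\{q_1,q_2\}\{p_1,p_2\}\neq0.$$

Let $\omega$ be a sufficiently narrow non-negative bump at that point. By eq.(23), $\det m\neq0$. Reversing the sign of $\xi_2$ changes the sign of $p_2$ and leaves $p_1,q_1,q_2$ unchanged. We choose the sign for which $\det m<0$. Then $m$ has one negative eigenvalue and one positive eigenvalue, which we call $1/N_c$.

{\it Growing fields.} For $N>N_c$ we have $d(0)<0$, so $d$ has a zero $\lambda_0>0$. Take a closed disc about $\lambda_0$, of radius less than $\lambda_0/2$, with no zero of $d$ on its boundary. By eq.(21), $(1-{\cal K}_P)^{-1}$ is uniformly bounded on the boundary circle for large $P$.

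Suppose that, along a sequence with $P\to\infty$ and $Q\geq1$, this inverse existed throughout the disc. It would be analytic in $\lambda$, and the maximum principle would bound it uniformly at $\lambda_0$. This contradicts eq.(21), since $1-{\cal K}_\infty(\lambda_0)$ has a kernel. Hence $1-{\cal K}_P(\lambda)$ is singular somewhere in the disc for all large $P$. As ${\cal K}_P$ is the sum of a compact operator and a small one, the Fredholm alternative supplies a non-zero solution of eqs.(20). This proves (a).

{\it Steady fields.} The operator ${\cal K}_\infty(0)$ is block off-diagonal. The diagonal blocks of its square are $Nk(0)$ and $NR_2SR_1\alpha$, and each has $N/N_c$ as an algebraically simple eigenvalue. Also, ${\cal K}_\infty(0)$ is conjugate to its negative under $f\to-f$. So $\sqrt{N/N_c}$ is an isolated, algebraically simple eigenvalue of ${\cal K}_\infty(0)$.

By eq.(21), for large $P$ and $N$ near $N_c$, the operator ${\cal K}_P(0)$ has exactly one nearby eigenvalue. This eigenvalue is real, because the operator is real. It is continuous in $N$ and converges uniformly to $\sqrt{N/N_c}$. It therefore equals one at some $N_P$, with $N_P\to N_c$. This proves (b) and completes the proof of Theorem 2.

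{\it The threshold.} Consider all static $\beta$ and all flows that obey eq.(7) with $P=Q=R=UL/\eta$. Let $\Theta_c$ be the infimum of the values of $\Theta$ for which one of them admits an axisymmetric field that does not decay. The two theorems give the following.

{\bf Corollary.} {\it For either boundary condition there are constants $c_3,C_3>0$, depending only on $V$, such that for all large $R$
$${c_3\over\ell}\ \leq\ \Theta_c\,{U\over c}\,R\ \leq\ C_3,\eqno(24)$$
where $\ell=1$ if $\overline V$ misses the axis and $\ell=\log(2+R)$ otherwise.}

Indeed, $\Theta(U/c)R=\epsilon R^2$. With $M=0$, eq.(8) gives $\epsilon PK\leq\epsilon\ell R^2+(\epsilon\ell R^2)^2$, so Theorem 1 yields the lower bound. For the upper bound, fix a profile $\beta_0$, scale $\vec v$ and $\omega$ so that $|\vec v|+|v_s|/s\leq1$ and $|\omega|+|\nabla\omega|\leq1$, and apply Theorem 2(a) with $N=2N_c$.

\section{V. Discussions}

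A weak CS coupling does not by itself protect Cowling's theorem. Fix any static profile as in Section IV and any amplitude $\Theta>0$, and put $P=Q=(2N_c/\epsilon)^{1/2}$ in Theorem 2. For every sufficiently small $\eta$ this gives an axisymmetric dynamo, with speeds of order $(c\eta/\Theta L)^{1/2}$. These speeds tend to zero with $\eta$. The term $\nabla\theta\times\vec E$ is only of relative order $\Theta U/c$, but it acts on a toroidal field that rotation has amplified by a factor of order $R$. Since this current does no work, the magnetic energy comes from the flow.

Below the threshold, Theorem 1 confirms the expectation of DG09, and does so in a range that an estimate based on $\partial_t\theta$ would miss. The usual $\alpha\Omega$ dynamo number built from $\partial_t\theta$ is $MQ$. For a rapidly oscillating field, $\epsilon$ can be arbitrarily small at fixed $M$, $P$ and $Q$. All axisymmetric fields then decay, however large $MQ$ is.

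Theorem 1 uses only the bounds in eq.(7). It therefore also applies when $\theta$ is sourced by $\vec E\cdot\vec B$ and the flow responds to the Lorentz force, as long as those bounds hold. Theorem 2 is kinematic, so the flow is prescribed and the source $\vec E\cdot\vec B$, which is quadratic in the field, is neglected. At this order any static harmonic $\theta$ solves the massless pseudo-scalar equation of DG09. An example for boundary condition (A) is a plasma torus in the static $1/|\vec x|$ field of a central pulsar.

The dynamo that we constructed grows on the resistive time $L^2/\eta$, and we have not evaluated $N_c$, so its importance in any particular star remains to be assessed. We have also assumed incompressible flow and uniform conductivity. Whether the logarithm in eq.(24) is needed for a sphere is left open.

\section{References}

[1] Cowling, T. G., Mon. Not. Roy. Astr. Soc. {\bf 94}, 39 (1933)

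[2] Braginsky, S. I., Sov. Phys. JETP {\bf 20}, 726 (1965)

[3] Ivers, D. J. and James, R. W., Phil. Trans. Roy. Soc. {\bf A 312}, 179 (1984)

[4] Kaiser, R. and Tilgner, A., The axisymmetric antidynamo theorem revisited, arXiv:1210.7122

[5] Plunian, F. and Alboussi\`ere, T., arXiv:2004.08157 and arXiv:2102.04343

[6] Wilczek, F., Phys. Rev. Lett. {\bf 58}, 1799 (1987)

[7] Carroll, S. M., Field, G. B. and Jackiw, R., Phys. Rev. {\bf D 41}, 1231 (1990)

[8] Field, G. B. and Carroll, S. M., Phys. Rev. {\bf D 62}, 103008 (2000); Campanelli, L. and Giannotti, M., Phys. Rev. {\bf D 72}, 123001 (2005); Long, A. J. and Vachaspati, T., Phys. Rev. {\bf D 91}, 103522 (2015)

[9] Das Gupta, P., On Chern-Simons corrections to magnetohydrodynamics equations, arXiv preprint (November 2009)

[10] Miniati, F. et al., arXiv:1708.07614

[11] Hwang, J. and Noh, H., arXiv:2203.03124

[12] Dvornikov, M., arXiv:2201.10586 and arXiv:2401.03185; Akhmetiev, P. and Dvornikov, M., arXiv:2303.09254; Akhmetiev, P. M., Dvornikov, M. S. and Smirnov, A. Yu., arXiv:2611.10036

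[13] Anzuini, F., Pons, J. A., G\'omez-Ba\~n\'on, A., Lasky, P. D., Bianchini, F. and Melatos, A., arXiv:2211.10863

[14] Parker, E. N., Astrophys. J. {\bf 408}, 707 (1993)

[15] Berestycki, H., Hamel, F. and Nadirashvili, N., Comm. Math. Phys. {\bf 253}, 451 (2005)

\end{document}
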